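\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ex}{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{Products of ideals may fail to be Golod for degree reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of De Stefani's theorem that a product of two proper monomial ideals need not define a Golod ring. The proof starts from the definition and counts degrees in long exact sequences of $\Tor$. It uses neither Golod's theorem nor the multiplication on Koszul homology.
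\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ and a standard graded polynomial ring $S=k[x_1,\ldots,x_n]$, and write $\m=(x_1,\ldots,x_n)$. Let $R$ be the quotient of $S$ by a homogeneous ideal contained in $\m^2$, and let $H_i(R)$ be its $i$-th Koszul homology on the variables. An inequality of Serre states that
\[
\sum_{i\gs 0}\dim_k\Tor_i^R(k,k)\,t^i \ \preceq\ \frac{(1+t)^n}{1-\sum_{i\gs 1}\dim_k H_i(R)\,t^{i+1}},
\]
where $\preceq$ compares series coefficient by coefficient. When the two sides agree, one says that $R$ is {\it Golod}. This note concerns a question of Welker.

\begin{question}\cite[Problem 6.18]{MP}\label{q}
Does every product of two proper homogeneous ideals of $S$ define a Golod ring?
\end{question}

The answer is yes when the product equals the intersection, by Herzog and Steurich \cite{HS}, and for powers of an ideal in characteristic zero, by Herzog and Huneke \cite{HH}. It is also yes in three variables. Dao and De Stefani proved this for monomial ideals \cite{DD}, VandeBogert when one factor is $\m$ \cite{V}, and Limbu and Vraciu in general \cite{LV}. However, De Stefani \cite{D} showed that the answer to Question \ref{q} is no. His smallest example \cite[Example 2.1]{D}, suggested by Iyengar after discussions of De Stefani's original one in eight variables, is the following.

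\begin{ex}
For any field $k$, the ring $R=k[x,y,z,w]/(x,y,z,w)(x^2,y^2,z^2,w^2)$ fails to be Golod.
\end{ex}

Apart from computer calculations, the earlier proofs known to us all have two parts. The first exhibits a non-zero product in Koszul homology. Its shortest form is \cite[Proposition 2.1 and Remark 2.2]{DD}, and there are generalizations in \cite[Proposition 4.9]{V} and \cite{LV}. The second part, which makes the connection with the resolution of $k$, is Golod's theorem that such products vanish over a Golod ring \cite{G}. The standard proofs of that theorem use Eagon's resolution, or differential graded algebras and a spectral sequence; see \cite[Chapter 4]{GL} and \cite[Section 5.2]{A}.

In Section \ref{main} we replace both parts by a comparison of two numbers. The maximal ideal of $R$ is a module over $k[x,y,z,w]/(x^2,y^2,z^2,w^2)$, and a short induction deduces from this that $\Tor_i^R(k,k)$ lives in degrees at most $3i/2$. If $R$ were Golod, the socle element $xyzw$ would force $\Tor_5^R(k,k)$ to be non-zero in degree $8$. But $8>15/2$.

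The simplification is in what the proof requires. For a reader who takes Golod's theorem as given, the verification in \cite{DD} still has fewer lines. Here that theorem is not needed, no product or Massey operation occurs, and the whole argument, including Serre's inequality, comes from the long exact sequence of $\Tor$. In Section \ref{other} we recover the remaining products of \cite{D}, and explain why four quadrics are needed.

The general tools are not new. Degrees in Serre's bound underlie the fact that a Koszul algebra is Golod only if its defining ideal has a linear resolution \cite{BF,HRW}. Limbu, \c{S}ega and Vraciu \cite[Section 3]{LSV} use them to determine how fast the degrees of $\Tor_i^R(k,k)$ grow over any Golod ring. Our use of exact sequences to estimate degrees follows Bruns, Conca and R\"omer \cite[Section 2]{BCR}. What we add is the bound $3i/2$, and its application to Question \ref{q}.

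\section{A product that is not Golod for degree reasons}\label{main}

Let $S$ and $R$ be as in the first paragraph of the Introduction. All modules are finitely generated and graded. For an $R$-module $M$, put
\[
P_M=\sum_{i,j}\dim_k\Tor_i^R(M,k)_j\,t^iu^j,
\qquad
d_i^R(M)=\sup\{j\mid \Tor_i^R(M,k)_j\ne 0\},
\]
with $\sup\emptyset=-\infty$. If $0\to L\to M\to N\to 0$ is exact, the long exact sequence of $\Tor$ gives
\begin{equation}\label{les}
P_M\preceq P_L+P_N \qquad\text{and}\qquad P_N\preceq P_M+tP_L.
\end{equation}
Suppose that $N$ is a module over a graded quotient $A$ of $R$, with minimal $A$-free resolution $G_\bullet$. Cutting $G_\bullet$ into short exact sequences and iterating the second inequality over $R$, we get $P_N\preceq\sum_p t^pP_{G_p}$. Since $G_p$ is a direct sum of modules $A(-j)$ with $j\ls d_p^A(N)$, it follows that
\begin{equation}\label{change}
d_i^R(N)\ls\max_{p+q=i}\left\{d_p^A(N)+d_q^R(A)\right\}.
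\end{equation}

The next statement is a well-known consequence of the graded form of Serre's inequality. We prove it in full, so that nothing about Golod rings is assumed.

\begin{proposition}\label{serre}
If $R$ is Golod and $H_i(R)_j\ne0$ for some $i\gs1$, then $d_{i+1}^R(k)\gs j$.
\end{proposition}

\begin{proof}
Let $B_r\subseteq Z_r\subseteq K_r=R(-r)^{\binom nr}$ be the boundaries and cycles of the Koszul complex. The module $H_r(R)=Z_r/B_r$ is killed by $\m$, so $P_{H_r(R)}=h_rP_k$, where $h_r=\sum_s\dim_kH_r(R)_s\,u^s$. As $B_{r-1}\cong K_r/Z_r$, the inequalities \eqref{les} give
\[
P_{B_{r-1}}\preceq\binom nr u^r+t\,h_rP_k+tP_{B_r}\qquad(1\ls r\ls n).
\]
Substitute these in turn into $P_k\preceq1+tP_{B_0}$. Since $B_n=0$, the result is $P_k\preceq(1+tu)^n+hP_k$, where $h=\sum_{r\gs1}h_rt^{r+1}$. Subtracting $hP_k$ and multiplying by $1+h+h^2+\cdots$, we obtain
\begin{equation}\label{graded}
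P_k\preceq\frac{(1+tu)^n}{1-h}.
\end{equation}
If $R$ is Golod, the difference of the two sides vanishes at $u=1$. Its coefficients are non-negative, so it is zero. Hence $h\preceq P_k$, and the monomial $t^{i+1}u^j$ occurs in $P_k$.
\end{proof}

We can now prove the main result.

\begin{example}\label{four}
Take $S=k[x,y,z,w]$, with $k$ arbitrary, and set $J=(x^2,y^2,z^2,w^2)$ and $R=S/\m J$. We have $d_i^R(k)\ls 3i/2$ for all $i\gs0$, and $R$ fails to be Golod.
\end{example}

\begin{proof}
Put $A=S/J$. The maximal ideal $N=\m/\m J=\m\otimes_SA$ of $R$ is an $A$-module. Since $J/\m J\cong k(-2)^4$, there are exact sequences
\[
0\to k(-2)^4\to N\to\m/J\to0
\qquad\text{and}\qquad
0\to k(-2)^4\to R\to A\to0.
\]

First we check that $d_p^A(N)\ls(3p+2)/2$. For $p=0,1$, tensor the Koszul presentation $S(-2)^6\to S(-1)^4\to\m\to0$ with $A$. For $p\gs2$, use that $k$ has a linear resolution over $A$, namely the tensor product over $k$ of four copies of
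\[
\cdots\xrightarrow{\ x\ }k[x]/(x^2)\xrightarrow{\ x\ }k[x]/(x^2).
\]
Thus $d_p^A(k)\ls p$ and $d_p^A(\m/J)\ls p+1$, and the first sequence gives $d_p^A(N)\ls p+2\ls(3p+2)/2$.

Now we bound $d_i^R(k)$ by induction, starting from $d_0^R(k)=0$. Assume the bound for all indices up to $i$. For $1\ls q\ls i$, the second sequence gives $d_q^R(A)\ls d_{q-1}^R(k)+2\ls(3q+1)/2$, and also $d_0^R(A)=0\ls1/2$. By \eqref{change},
\[
d_{i+1}^R(k)=d_i^R(N)\ls\max_{p+q=i}\left\{\frac{3p+2}{2}+\frac{3q+1}{2}\right\}=\frac{3(i+1)}{2}.
\]

Finally, $xyzw$ is not in $J$, and its product with each variable is in $\m J$. So $H_4(R)=(0:_R\m)(-4)$ is non-zero in degree $8$. Since $d_5^R(k)\ls15/2<8$, Proposition \ref{serre} shows that $R$ cannot be Golod.
\end{proof}

\begin{remark}
The proof locates the failure: $t^5u^8$ occurs on the right of \eqref{graded}, but not on the left. This accounts for the Macaulay2 computation in \cite[Remark 2.2]{D}, where the fifth Betti number of $k$ is $2312$ and Serre's bound is $2313$.
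\end{remark}

\begin{remark}
In fact $d_i^R(k)=\lfloor3i/2\rfloor$ for all $i$. The natural maps $k[x]/(x^3)\to R\to k[x]/(x^3)$ compose to the identity, so $\Tor_i^{k[x]/(x^3)}(k,k)\cong k(-\lfloor3i/2\rfloor)$ is a direct summand of $\Tor_i^R(k,k)$.
\end{remark}

\section{Further products that are not Golod}\label{other}

The other products in \cite{D} are the original one in eight variables \cite[Example 2.5]{D} and a family due to Conca \cite[Example 2.3]{D}. Both reduce to Example \ref{four}; for the former, this was noted in \cite[Remark 2.4]{D}. The reduction uses one standard fact \cite[Proposition 5.2.4 (2)]{A}: if $(Q,\mathfrak n)$ is a Noetherian local ring and $f\in\mathfrak n\smallsetminus\mathfrak n^2$ is a non-zero divisor, then $Q$ is Golod if and only if $Q/(f)$ is. We may apply it after localizing at the irrelevant maximal ideal, since this changes neither side of Serre's inequality.

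\begin{example}
In $T=k[a,b,c,d,x,y,z,w]$, put $I_1=(ax,by,cz,dw)$ and $I_2=(a,b,c,d)$. For $j\gs1$, put
\[
Q_j=k[x,y,z,w]/(x^{j+1},y^{j+1},z^{j+1},w^{j+1})(x^j,y^j,z^j,w^j).
\]
None of the rings $T/I_1I_2$ and $Q_j$ is Golod.
\end{example}

\begin{proof}
The generators of $I_1$ form a regular sequence contained in $I_2$, so $I_1/I_1I_2$ is free over $T/I_2$. Both $T/I_1$ and $T/I_2$ are Cohen-Macaulay of dimension four. The exact sequence
\[
0\to I_1/I_1I_2\to T/I_1I_2\to T/I_1\to0
\]
shows that the same holds for $T/I_1I_2$. Its quotient by $a-x^j,\ b-y^j,\ c-z^j,\ d-w^j$ is the Artinian ring $Q_j$, so these elements form a regular sequence after localization. They are linearly independent modulo the square of the maximal ideal. Hence, for each $j$, the ring $Q_j$ is Golod if and only if $T/I_1I_2$ is. We conclude by observing that $Q_1$ is the ring of Example \ref{four}.
\end{proof}

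The degree count itself needs very little from $J$. Recall that a standard graded algebra $A$ is {\it Koszul} if $d_p^A(k)\ls p$ for all $p$.

\begin{proposition}\label{koszul}
Let $J\subseteq S=k[x_1,\ldots,x_n]$ be generated by quadrics, assume that $A=S/J$ is Koszul, and set $R=S/\m J$. Then $d_i^R(k)\ls3i/2$ for all $i\gs0$. If $d_i^S(A)>3(i+1)/2$ for some $i\gs1$, then $R$ fails to be Golod.
\end{proposition}

\begin{proof}
We have $J/\m J\cong k(-2)^c$ for some $c$, and $\m$ has a linear presentation. The bound on $d_i^R(k)$ in Example \ref{four} used only these two facts and the Koszul property of $A$, so it holds here too. Suppose that $j=d_i^S(A)>3(i+1)/2$. In the exact sequence
\[
\Tor_i^S(R,k)_j\to\Tor_i^S(A,k)_j\to\Tor_{i-1}^S(k(-2)^c,k)_j
\]
the middle term is non-zero, and the last is zero because $j\ne i+1$. Thus $H_i(R)_j\cong\Tor_i^S(R,k)_j\ne0$. Since $d_{i+1}^R(k)<j$, Proposition \ref{serre} finishes the proof.
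\end{proof}

\begin{remark}
If $J$ is generated by a regular sequence of $c$ quadrics, then $A$ is Koszul \cite{T} and $d_c^S(A)=2c$. The inequality $2c>3(c+1)/2$ holds exactly when $c\gs4$. So Proposition \ref{koszul} recovers this case of \cite[Proposition 4.9]{V}. For $c=3$ the two numbers are equal, in agreement with the fact that products in three variables are Golod.
\end{remark}

\end{document}
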